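\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsum}{\mathbin{\widehat{+}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Colourings with few monochromatic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\{1,\dots,N\}$ can be coloured with
$\exp[(\log N)^{2/3+o(1)}]$ colours so that only $o(N)$ integers are sums
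of two distinct elements of the same colour.
Together with the Kelley--Meka theorem, this shows that the threshold in a
problem going back to Erd\H{o}s, S\'ark\"ozy and S\'os is
$\exp[(\log N)^{\Theta(1)}]$; the previous upper bound was of order $N/\log N$.
We extend the result to sets of small doubling in arbitrary abelian groups,
and we use it to improve the nearly complete Ruzsa--Szemer\'edi graphs of
Alon, Moitra and Sudakov.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to estimate how many colours it takes to make
the monochromatic sums of a set scarce, first for an interval of integers and
then for a set of small doubling in an abelian group.
Write $[N]=\{1,\dots,N\}$, and write $A\rsum A$ for the set of sums of two
distinct elements of $A$.
For any partition $[N]=A_1\cup\dots\cup A_k$, the union of the sumsets
$A_i+A_i$ contains the $N$ integers $2,4,\dots,2N$.
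It is much less clear what remains once the sums $a+a$ are disallowed.
Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS}, confirming a conjecture of Roth,
proved that for fixed $k$ the union of the sets $A_i\rsum A_i$ still contains
all but $o(N)$ of the even integers up to $N$.
The case where $k$ grows with $N$ is Problem~25 on Green's
list~\cite{green}; see also Ruzsa~\cite{ruzsarestricted}.

\begin{question*}
For which $k$ does every partition $[N]=A_1\cup\dots\cup A_k$ satisfy
\[
  \Big|\bigcup_{i=1}^k (A_i\rsum A_i)\Big|\geq \frac{N}{10}\,?
\]
\end{question*}

For a colouring $\chi$ of a finite subset $A$ of an abelian group, let
\[
  \Sigma(\chi)=\{a+a' : a,a'\in A,\ a\neq a',\ \chi(a)=\chi(a')\}.
\]
We let $\kappa(A)$ be the least number of colours in a colouring with
$|\Sigma(\chi)|<|A|/10$, and we put $\kappa(N)=\kappa([N])$.
The property in the question then holds exactly when $k<\kappa(N)$.
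The bounds recorded in~\cite{green} are
\begin{equation}
\label{eq:old}
  \log\log N\ll\kappa(N)\ll\frac{N}{\log N},
\end{equation}
and we know of no better upper bound in the literature.

The lower bound benefits from progress on Roth's theorem.
Let $r_3(N)$ be the largest size of a subset of $[N]$ without a nontrivial
three-term arithmetic progression.
A short argument, which we give in Section~\ref{sec:overview} and do not claim
as new, shows that $\kappa(N)\geq N/(2r_3(N))$.
One may therefore apply the following result~\cite{KM}.

\begin{theorem}[Kelley, Meka]
\label{thm:KM}
There are absolute constants $c,C>0$ such that, for every $N\geq1$,
\[
  r_3(N)\leq C\exp\big[-c(\log N)^{1/12}\big]\cdot N.
\]
\end{theorem}

The exponent was raised to $\tfrac19$ by Bloom and Sisask~\cite{BS} and to
$\tfrac16-o(1)$ by Raghavan~\cite{raghavan}, and each such improvement carries
over to $\kappa(N)$.
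By Behrend's construction~\cite{behrend}, however, this route can never give
more than $\exp[C(\log N)^{1/2}]$, which is very far from the upper bound
in~\eqref{eq:old}.
Our main result shows that it is the lower bound which has the right shape.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C>0$ such that, for every $N\geq16$,
\[
  \kappa(N)\leq\exp\big[C(\log N)^{2/3}(\log\log N)^{1/3}\big].
\]
Consequently $\kappa(N)=\exp[(\log N)^{\Theta(1)}]$ as $N\to\infty$.
\end{theorem}

This answers the question up to the value of the exponent of $\log N$, which
we do not determine.
An upper bound with exponent below $\tfrac12$ would improve on Behrend's
construction.

Theorem~\ref{thm:main} is a case of a more flexible statement, in which the
set is arbitrary and the proportion of monochromatic sums may be very small.
For $n\geq16$ and $0<\delta\leq\tfrac12$, write
\[
  \Lambda(n,\delta)=(\log n)^{2/3}\Big(\log\frac{\log n}{\delta}\Big)^{1/3}.
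\]

\begin{theorem}
\label{thm:torsionfree}
There is an absolute constant $C>0$ with the following property.
Let $A$ be a set of $n\geq16$ elements in a torsion-free abelian group, and
let $0<\delta\leq\frac12$.
Then $A$ has a colouring $\chi$ with at most $\exp[C\Lambda(n,\delta)]$
colours such that
\[
  |\Sigma(\chi)|\leq\delta|A+A|.
\]
\end{theorem}

For instance, when $\eps\in(0,1)$ is fixed and $N$ is large, $N^\eps$ colours
suffice to leave only $N^{1-c\eps^3}$ monochromatic sums in a colouring
of~$[N]$.

Our second topic is the same problem for sets of small doubling in a general
abelian group.
Such sets need not have an efficient Freiman model~\cite{GR}.
Henriot~\cite{henriot} observed that Sanders' Bogolyubov--Ruzsa
lemma~\cite{sandersBR} can take the place of a model, and in this way he
transferred Roth's theorem, together with a lower bound for $|A\rsum A|$, to
this setting.
We use his device in both directions.
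It shows that torsion affects the problem through a single parameter.
Call the least number of generators of a finite abelian group its
\emph{rank}, and let $r(A)$ be the largest rank of a subgroup contained in
$2A-2A$.

\begin{theorem}
\label{thm:doubling}
There are absolute constants $c,C>0$ with the following property.
Let $A$ be a set of $n\geq16$ elements in an abelian group $G$, and suppose
that $|A+A|\leq K|A|$. Then
\[
  \kappa(A)\leq
  \exp\Big[C\Big(r(A)+(\log 2K)^7
  +(\log n)^{2/3}\big(\log(K\log n)\big)^{1/3}\Big)\Big].
\]
If $G$ has no element of order $2$, then also
\[
  \kappa(A)\geq\tfrac12K^{-5}\exp\Big[c\big(r(A)+(\log n)^{1/18}\big)\Big].
\]
\end{theorem}

The two bounds agree, up to the constant in the exponential, when the rank is
large.
In particular, a finite abelian group $G$ of odd order $n\geq16$ and rank
$r\geq(\log n)^{2/3}(\log\log n)^{1/3}$ satisfies $\log\kappa(G)\asymp r$.

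We end with an application to graphs.
A matching in a graph is \emph{induced} when its vertices span no other edge.
Ruzsa and Szemer\'edi~\cite{RS} used Behrend's sets to build fairly dense
graphs whose edges split into large induced matchings.
Alon, Moitra and Sudakov~\cite{AMS} showed that such a graph can be nearly
complete.
Their graphs on $N$ vertices miss $o(N^2)$ edges and have matchings of size
$N\exp[-O(\log N/\log\log N)]$.
For matchings of size $N^{1-\eps}$, their bound on the number of missing edges
is $N^{2-\eta}$ with $\eta$ exponentially small in $1/\eps$.

\begin{corollary}
\label{cor:graphs}
There is an absolute constant $C>0$ with the following properties.
\begin{enumerate}
\item[(i)]
For $N\geq16$ and $0<\delta\leq\frac12$, there is a graph with $N$ vertices
and at least $\binom N2-\delta N^2$ edges, whose edge set is partitioned into
induced matchings of a common size at least $N\exp[-C\Lambda(N,\delta)]$.
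\item[(ii)]
For $\eps\in(0,1)$ and $N$ large in terms of $\eps$, the edges of $K_{N,N}$
can be partitioned into at most $C\eps^{-3}$ graphs, each of which is a union
of at most $N^{1+\eps}$ of its own induced matchings.
\end{enumerate}
\end{corollary}

Part~(i) replaces $\log N/\log\log N$ by $(\log N)^{2/3+o(1)}$ in the first
result, and it gives $\eta\gg\eps^3$ in the second.
Part~(ii) concerns the shared channel problem of Birk, Linial and
Meshulam~\cite{BLM}, for which the construction of~\cite{AMS} uses a number of
graphs exponential in $1/\eps$.

\section{Overview}
\label{sec:overview}

We describe here the ideas behind the construction, their sources, and the
plan of the paper.
The discussion is informal up to Lemma~\ref{lem:apfree}.

A sum $a+a'$ carries the same information as the midpoint of $a$ and $a'$.
As in Behrend's construction~\cite{behrend}, and in Ruzsa's work on
sum-avoiding sets~\cite{ruzsaavoiding}, we place the set in $\R^d$ and use
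the strict convexity of the ball.
We do so through $d$ random characters, following Green and Wolf~\cite{GW}.
This is the object of Section~\ref{sec:bohr}.
Passing from the torus to Euclidean space then costs $2^d$ colours.

Two points of a ball of radius $R$ which are $\tau R$ apart have their
midpoint in the concentric ball of radius about $(1-\tau^2/8)R$.
Local arguments on a $d$-dimensional Bourgain system, such as those
of~\cite{henriot}, use dilations by $1\pm\rho$ with $\rho$ well below $1/d$,
so that the size of the system hardly changes.
We work just outside that range.
When $\tau^2d$ is large, the smaller ball fills a negligible part of the
larger one, and so the midpoints are atypical points.
That almost all points lie near a sphere while their midpoints do not is also
the mechanism of~\cite{AMS}.

A single ball says nothing about pairs closer than $\tau R$, and giving all
such pairs different colours is expensive.
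Our new step is to treat each dyadic range of distances with its own covering
of space by random balls.
We colour a point according to a ball containing it, in such a way that nearby
points of the same colour share their ball.
This is a form of the padded decompositions used in metric
geometry~\cite{LS,CCGGP}.
It costs about $e^{2\tau d}$ colours, and it confines the midpoints to a set
of density about $e^{-\tau^2d/8}$, as we show in Section~\ref{sec:onescale}.
We may thus take $\tau$ slightly above $d^{-1/2}$.
There are about $(\log N)/d$ ranges of distances, so the logarithm of the
total number of colours is roughly
\[
  d+\frac{\log N}{d}\cdot\sqrt d,
\]
and this is least when $d$ is near $(\log N)^{2/3}$.
The details are in Section~\ref{sec:allscales}.

In a general group, random characters may fail to separate two points whose
difference has small order.
In Section~\ref{sec:doubling} the Bogolyubov--Ruzsa lemma bounds the number of
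such differences in terms of $r(A)$, a step which is not needed for
torsion-free groups.
The same lemma supplies the progressions on which the lower bound of
Theorem~\ref{thm:doubling} is proved.
Corollary~\ref{cor:graphs} is derived in Section~\ref{sec:graphs}.

All our lower bounds rest on the following observation.
It is the coloured form of a link between restricted sums and Roth's theorem
due to Schoen~\cite{schoen} and to Hegyv\'ari, Hennecart and
Plagne~\cite{HHP}.
We call a set \emph{progression-free} when it contains no solution of
$x+z=2y$ with $x\neq z$.

\begin{lemma}
\label{lem:apfree}
Let $A$ be a finite nonempty subset of an abelian group with no element of
order $2$.
Then $A$ has a progression-free subset of size at least $|A|/(2\kappa(A))$.
In particular $\kappa(N)\geq N/(2r_3(N))$.
\end{lemma}

\begin{proof}
Take a colouring $\chi$ with $\kappa(A)$ colours and $|\Sigma(\chi)|<|A|/10$.
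Doubling is injective, so at least half of the elements $y\in A$ satisfy
$2y\notin\Sigma(\chi)$.
Let $A'$ be a largest monochromatic set of such elements.
If $x,z\in A'$ are distinct, then $x+z\in\Sigma(\chi)$, and hence $x+z\neq2y$
for all $y\in A'$.
\end{proof}

\section{Notation}
\label{sec:notation}

\textit{Groups.}
All groups are abelian and written additively.
For a set $A$, the notation $kA-\ell A$ refers to the iterated sum and
difference set.
We use the Pl\"unnecke--Ruzsa inequality~\cite[Chapter~6]{TV}, which states
that $|A+A|\leq K|A|$ implies $|kA-\ell A|\leq K^{k+\ell}|A|$.
An arithmetic progression is \emph{proper} when its terms are distinct.

\textit{Distances.}
We write $|x|$ for the Euclidean norm of $x\in\R^d$, and $B(x,R)$ for the
closed ball with centre $x$ and radius $R$.
For $\theta\in\T=\R/\Z$, we let $\|\theta\|$ be the distance from $\theta$
to~$0$.
For $x\in\T^d$ we put $\|x\|=(\sum_i\|x_i\|^2)^{1/2}$.

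\textit{Poisson processes.}
A Poisson process of intensity $\lambda$ is a random locally finite subset
of~$\R^d$.
The number of its points in a ball $B$ has the Poisson distribution with mean
$\lambda\vol B$.
Given that number, the points are independent and uniform in~$B$.

\textit{Constants.}
The letters $c$ and $C$ stand for positive absolute constants which may change
from line to line.
The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute.
Logarithms are natural unless a base is shown.

\section{Euclidean Bohr sets}
\label{sec:bohr}

A homomorphism $\phi:G\to\T^d$ gives rise to the Euclidean Bohr sets
$\{g\in G:\|\phi(g)\|<\rho\}$.
In this section we choose $\phi$ so that one of them, of fairly large radius,
meets $A-A$ only at zero.
The number of characters required depends on the following quantity.

\begin{definition}[Torsion dimension]
Let $s\geq0$.
A finite subset $A$ of an abelian group has \emph{torsion dimension at most
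$s$} when, for every integer $q\geq2$, at most $q^s$ elements of $A-A$ have
order~$q$.
\end{definition}

In a torsion-free group we may always take $s=0$.

\begin{lemma}[Separation]
\label{lem:separation}
Let $A$ be a set of $n$ elements with torsion dimension at most $s$, and let
$G$ be the group it generates.
Let $d\geq2s+4$ be an integer and put $m=52n^{2/d}$.
Then there is a homomorphism $\phi:G\to\T^d$ such that
\[
  \|\phi(a)-\phi(a')\|\geq\frac{\sqrt d}{10m}
  \qquad\text{for all distinct }a,a'\in A.
\]
\end{lemma}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_d$ independently according to the Haar
probability measure on the compact group $\mathrm{Hom}(G,\T)$, and let
$\phi=(\gamma_1,\dots,\gamma_d)$.

Fix a nonzero element $h\in A-A$, of order $q$.
If $q$ is finite, then $\gamma_i(h)$ is uniform on $q^{-1}\Z/\Z$.
Comparing a sum with an integral, we get
\[
  \E\, e^{-m^2\|\gamma_i(h)\|^2}
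  \leq\frac1q\sum_{j\in\Z}e^{-m^2j^2/q^2}
  \leq\frac1q+\frac{\sqrt\pi}{m}.
\]
If $q=\infty$, then $\gamma_i(h)$ is uniform on $\T$, and the final bound holds
with $1/q=0$.
Markov's inequality now gives
\[
  \PP\Big(\|\phi(h)\|^2<\frac{d}{100m^2}\Big)
  \leq e^{d/100}\,\E\, e^{-m^2\|\phi(h)\|^2}
  \leq\Big[1.02\Big(\frac1q+\frac2m\Big)\Big]^d.
\]
When $2\leq q\leq m/10$, the quantity in square brackets is at most
$1.23/q\leq q^{-1/2}$.
When $q>m/10$, it is at most $13/m$.
Summing over $h$, we find that the conclusion fails with probability at most
\[
  \sum_{q\geq2}q^{s-d/2}+n^2\Big(\frac{13}{m}\Big)^d
  \leq\sum_{q\geq2}q^{-2}+4^{-d}<1. \qedhere
\]
\end{proof}

\section{Midpoints at a single scale}
\label{sec:onescale}

We now colour Euclidean space so as to control the monochromatic pairs whose
distance lies in one dyadic range.
The value $0$ below marks the points that we fail to colour.

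\begin{proposition}[Colouring at one scale]
\label{prop:onescale}
Let $d\geq1$ be an integer, and let $\rho>0$, $\tau\in(0,1]$ and $L\geq1$.
There are an integer $M\leq6Le^{2\tau d}$, a random map
$\psi:\R^d\to\{0,1,\dots,M\}$ and a random set $Y\subset\R^d$ with the
following properties.
\begin{enumerate}
\item[(i)] For every $x\in\R^d$, we have $\PP(\psi(x)=0)\leq e^{-L}$.
\item[(ii)] For every $z\in\R^d$, we have $\PP(z\in Y)\leq6Le^{-\tau^2d/8}$.
\item[(iii)] Whenever $\psi(x)=\psi(y)\neq0$ and $\rho\leq|x-y|\leq2\rho$, the
midpoint $\frac12(x+y)$ belongs to~$Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use three radii,
\[
  R=\frac\rho\tau,\qquad
  R_+=R+2\rho=(1+2\tau)R,\qquad
  R_-=\Big(1-\frac{\tau^2}{4}\Big)^{1/2}R.
\]
Put $p=e^{-1}(1+2\tau)^{-d}$ and $M=\lceil L/p\rceil$.
Then $L\leq Mp\leq2L$, and in particular $M\leq6Le^{2\tau d}$.
Let $\Pi_1,\dots,\Pi_M$ be independent Poisson processes of intensity
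$1/\vol B(0,R_+)$.

Say that $\Pi_i$ \emph{captures} $x$ when it has exactly one point in
$B(x,R_+)$ and this point lies in $B(x,R)$.
Let $\psi(x)$ be the least $i$ such that $\Pi_i$ captures $x$, and let
$\psi(x)=0$ when there is no such $i$.
Finally, set
\[
  Y=\bigcup_{i=1}^M\ \bigcup_{w\in\Pi_i}B(w,R_-).
\]

Each process captures a given point with probability $e^{-1}(R/R_+)^d=p$.
Hence $\PP(\psi(x)=0)=(1-p)^M\leq e^{-L}$, which is~(i).

A point $z$ belongs to $Y$ only if one of the processes has a point in
$B(z,R_-)$.
The expected number of such points is
\[
  M\Big(\frac{R_-}{R_+}\Big)^d
  =eMp\Big(1-\frac{\tau^2}{4}\Big)^{d/2}
  \leq6Le^{-\tau^2d/8},
\]
and this proves~(ii).

For~(iii), suppose that $\Pi_i$ captures both $x$ and $y$, and let $w$ be its
point in $B(y,R)$.
Since $|x-y|\leq2\rho$, we have $w\in B(x,R_+)$.
Thus $w$ is the unique point of $\Pi_i$ in that ball, and so $w\in B(x,R)$.
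By the parallelogram law,
\[
  \Big|\frac{x+y}{2}-w\Big|^2
  =\frac{|x-w|^2+|y-w|^2}{2}-\frac{|x-y|^2}{4}
  \leq R^2-\frac{\rho^2}{4}=R_-^2,
\]
so the midpoint lies in $Y$.
\end{proof}

\section{From a single scale to few monochromatic sums}
\label{sec:allscales}

Lemma~\ref{lem:separation} leaves only a small number of scales to consider,
and we superpose one colouring for each of them.
The outcome is the following statement, from which all our upper bounds
follow.

\begin{proposition}[Colouring at all scales]
\label{prop:allscales}
Let $A$ be a set of $n\geq16$ elements in an abelian group, with torsion
dimension at most $s$, and let $0<\delta\leq\frac12$.
Then $A$ has a colouring $\chi$ with at most $\exp[C(s+\Lambda(n,\delta))]$
colours such that $|\Sigma(\chi)|\leq\delta|A+A|$.
\end{proposition}

\begin{proof}
Write $u=\log(\delta^{-1}\log n)$ and
$\Lambda=\Lambda(n,\delta)=(\log n)^{2/3}u^{1/3}$, and note that $u\geq1$.
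If $u>\log n$, then $\Lambda>\log n$ and we give each element its own colour.
We may therefore assume that $u\leq\log n$, so that $u\leq\Lambda$.

\smallskip
\textit{Parameters.}
Let $C_1\geq4$ be an absolute constant to be fixed shortly, and put
\[
  d=\lceil2s+C_1\Lambda\rceil,\qquad \tau=(C_1u/d)^{1/2}.
\]
Then $d\geq2s+4$ and $\tau\leq1$.
Let $G$, $m$ and $\phi$ be as in Lemma~\ref{lem:separation}, and put
\[
  J=\lceil\log_2(10m)\rceil\leq11+\frac{3\log n}{d},
  \qquad L=\log(4nJ).
\]
Both $J$ and $L$ are $O(\log n)$, uniformly in $C_1$.
Since $\tau^2d=C_1u$ and $e^u=\delta^{-1}\log n$, we can fix $C_1$ so large
that
\begin{equation}
\label{eq:small}
  12JLe^{-\tau^2d/8}\leq\delta.
\end{equation}

\smallskip
\textit{Lifting to Euclidean space.}
For $g\in G$, let $x_g\in[0,1)^d$ be the representative of $\phi(g)$.
For $a\in A$, write
\[
  x_a=v_a+y_a
  \qquad\text{with}\qquad
  v_a\in\{0,\tfrac12\}^d,\quad y_a\in[0,\tfrac12)^d.
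\]
Suppose that $a,a'\in A$ are distinct and that $v_a=v_{a'}$.
Then $v_a+v_{a'}\in\Z^d$, so $y_a+y_{a'}$ is a point of $[0,1)^d$ representing
$\phi(a+a')$. Therefore
\begin{equation}
\label{eq:midpoint}
  \tfrac12(y_a+y_{a'})=\tfrac12x_{a+a'}.
\end{equation}
We also have $y_a-y_{a'}=x_a-x_{a'}$, so that by the choice of $\phi$,
\begin{equation}
\label{eq:distance}
  \frac{\sqrt d}{10m}\leq|y_a-y_{a'}|\leq\sqrt d.
\end{equation}

\smallskip
\textit{The colouring.}
For $0\leq j<J$, apply Proposition~\ref{prop:onescale} at the scale
$\rho_j=2^j\sqrt d/(10m)$, with our values of $d$, $\tau$ and $L$.
This gives random maps $\psi_j$ and random sets $Y_j$. Consider
\[
  X=\big\{g\in A+A:\ \tfrac12x_g\in Y_0\cup\dots\cup Y_{J-1}\big\}.
\]
By property~(i), the probability that $\psi_j(y_a)=0$ for some $a$ and $j$ is
at most $nJe^{-L}=\frac14$.
By property~(ii) and~\eqref{eq:small}, we have $\E|X|\leq\frac12\delta|A+A|$,
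so the probability that $|X|>\delta|A+A|$ is at most $\frac12$.
We fix an outcome in which neither event occurs, and we define
\[
  \chi(a)=\big(v_a,\psi_0(y_a),\dots,\psi_{J-1}(y_a)\big).
\]

Let $a\neq a'$ have the same colour.
By~\eqref{eq:distance} and the choice of $J$, there is an index $0\leq j<J$
with $\rho_j\leq|y_a-y_{a'}|\leq2\rho_j$.
Since $\psi_j(y_a)=\psi_j(y_{a'})\neq0$, property~(iii)
and~\eqref{eq:midpoint} show that $\frac12x_{a+a'}\in Y_j$.
Thus $\Sigma(\chi)\subset X$, and $|\Sigma(\chi)|\leq\delta|A+A|$.

\smallskip
\textit{The number of colours.}
The number $k$ of values taken by $\chi$ is at most $2^d(6Le^{2\tau d})^J$.
We have $\log(6L)\ll u\leq\tau d$ and $\tau d\ll\sqrt{ud}\leq d$. Hence
\[
  \log k\ll d+\Big(1+\frac{\log n}{d}\Big)\sqrt{ud}
  \ll d+(\log n)\sqrt{u/d}.
\]
Finally $d\ll s+\Lambda$, while $d\geq\Lambda$ gives
$(\log n)\sqrt{u/d}\leq(\log n)\sqrt{u/\Lambda}=\Lambda$.
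\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:torsionfree}]
Theorem~\ref{thm:torsionfree} is the case $s=0$ of
Proposition~\ref{prop:allscales}.
Applying it with $A=[N]$ and $\delta=\frac1{20}$, and noting that $|A+A|<2N$,
we obtain the upper bound of Theorem~\ref{thm:main}.
The last assertion of that theorem follows by combining this bound with
Lemma~\ref{lem:apfree} and Theorem~\ref{thm:KM}.
\end{proof}

\section{From small doubling to few monochromatic sums}
\label{sec:doubling}

Here we prove Theorem~\ref{thm:doubling}.
As in~\cite{henriot}, we stay in the ambient group and work with a large coset
progression attached to $A$.
A \emph{coset progression of dimension $D$} is a set of the form
\[
  P=H+\{j\omega_1:|j|\leq L_1\}+\dots+\{j\omega_D:|j|\leq L_D\},
\]
where $H$ is a finite subgroup, the $\omega_i$ are group elements, the $L_i$
are nonnegative, and $j$ runs over integers.
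We need the following case of~\cite[Theorem~1.1]{sandersBR}, with a slightly
weakened bound on the size.

\begin{proposition}[Bogolyubov--Ruzsa lemma~\cite{sandersBR}]
\label{prop:BR}
Let $A$ be a finite nonempty subset of an abelian group with $|A+A|\leq K|A|$.
Then $2A-2A$ contains a coset progression $P$ of dimension $D$ such that
\[
  D\leq C(\log2K)^6
  \qquad\text{and}\qquad
  |P|\geq\exp\big[-C(\log2K)^7\big]\cdot|A|.
\]
\end{proposition}

The subgroup $H$ of this progression lies in $2A-2A$, so its rank is at most
$r(A)$.
This is enough to control all the torsion in $A-A$.

\begin{lemma}
\label{lem:torsion}
If $|A+A|\leq K|A|$, then $A$ has torsion dimension at most
$r(A)+C(\log2K)^7$.
\end{lemma}

\begin{proof}
Take $P$ from Proposition~\ref{prop:BR}, and let $\Gamma$ be the group
generated by $H$ and $\omega_1,\dots,\omega_D$.
Suppose that $A-A$ meets exactly $t$ cosets of $\Gamma$, and pick an element of
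$A-A$ in each.
The translates of $P$ by these elements are disjoint subsets of $3A-3A$.
Hence $t|P|\leq K^6|A|$, and so $\log t\ll(\log2K)^7$.

The abelian group $\Gamma$ can be generated by $r(A)+D$ elements, and the same
is then true of each of its subgroups.
For $q\geq2$, the subgroup $\{g\in\Gamma:qg=0\}$ therefore has at most
$q^{r(A)+D}$ elements.
In any coset of $\Gamma$, the solutions of $qg=0$ form a translate of this
subgroup, if there are any.
The number of elements of order $q$ in $A-A$ is thus at most
\[
  t\,q^{r(A)+D}\leq q^{r(A)+D+\log_2t}. \qedhere
\]
\end{proof}

For the lower bound we use the theorem of Ellenberg and
Gijswijt~\cite[Theorem~4]{EG}.
It states that for an odd prime $p$, the size of a progression-free subset of
$\F_p^r$ is at most three times the number of vectors in $\{0,\dots,p-1\}^r$
whose coordinates sum to at most $(p-1)r/3$.
By Hoeffding's inequality, these vectors make up a proportion at most
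$e^{-r/18}$ of all vectors.
This gives the following estimate, which is uniform in~$p$.

\begin{lemma}[Ellenberg--Gijswijt bound]
\label{lem:EG}
For every odd prime $p$, a progression-free subset of $\F_p^r$ has density at
most $3e^{-r/18}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
The upper bound follows from Lemma~\ref{lem:torsion} and
Proposition~\ref{prop:allscales}, applied with $\delta=1/(20K)$.

For the lower bound, write $r=r(A)$ and $b=\log(2K^5\kappa(A))$, so that
$b\geq\log2K\geq\log2$.
It suffices to prove that $r\ll b$ and $\log n\ll b^{18}$.

By Lemma~\ref{lem:apfree}, there is a progression-free set $A'\subset A$ of
size at least $n/(2\kappa(A))$.
For a nonempty set $Q\subset2A-2A$, we have
\[
  \sum_{x\in A'-Q}|A'\cap(x+Q)|=|A'||Q|
  \qquad\text{and}\qquad
  |A'-Q|\leq|3A-2A|\leq K^5n.
\]
Hence $|(A'-x)\cap Q|\geq e^{-b}|Q|$ for some $x$.
In other words, every nonempty subset $Q$ of $2A-2A$ has a progression-free
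subset of relative density at least $e^{-b}$.
We apply this to two kinds of sets.

First, if $r\geq1$, then a finite subgroup of rank $r$ contains a copy of
$\F_p^r$ for some prime $p$, and $p$ is odd by the assumption on $G$.
Lemma~\ref{lem:EG} then gives $e^{-b}\leq3e^{-r/18}$, that is, $r\ll b$.

Second, let $Q\subset2A-2A$ be a proper arithmetic progression of
length~$\ell$.
The indices of a progression-free subset of $Q$ form a progression-free subset
of $[\ell]$.
Thus $e^{-b}\leq r_3(\ell)/\ell$, and Theorem~\ref{thm:KM} gives
$\log\ell\ll b^{12}$.

Now take $P$ from Proposition~\ref{prop:BR}.
It is the sum of at most $r$ cyclic subgroups and of the $D$ sets
$\{j\omega_i:|j|\leq L_i\}$.
Each summand is contained in $P$, and its distinct elements can be listed as a
proper arithmetic progression.
Consequently
\[
  \log|P|\ll(r+D)\,b^{12}\ll b^{18}.
\]
Since $\log n\leq\log|P|+Cb^7$, we conclude that $\log n\ll b^{18}$.
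\end{proof}

\section{From few monochromatic sums to induced matchings}
\label{sec:graphs}

The passage from sets to graphs follows Ruzsa and Szemer\'edi~\cite{RS}.
We can afford to use all the colour classes at once, because their midpoints
lie in one small set.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}(i)]
Write $\Lambda=\Lambda(N,\delta)$.
If $\Lambda>\log N$, we take the complete graph and split it into single
edges.
We may thus assume that $\Lambda\leq\log N$, which implies that
$\delta^{-1}\leq e^\Lambda$.

By Theorem~\ref{thm:torsionfree} with $\delta/8$ in place of $\delta$, there is
a colouring $\chi$ of $[N]$ with $e^{O(\Lambda)}$ colours and
$|\Sigma(\chi)|\leq\delta N/4$.
We refine it by also recording $\lfloor4a/(\delta N)\rfloor$ in the colour
of~$a$.
This creates no new monochromatic sum, the number $k$ of colours is still
$e^{O(\Lambda)}$, and elements of the same colour now differ by less than
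$\delta N/4$. Let
\[
  X=\{x\in[N]:\ 2x\in\Sigma(\chi)\ \text{ or }\ x\leq\delta N/4\},
\]
so that $|X|\leq\delta N/2$.
Join two elements $x<y$ of $[N]$ when $y-x\notin X$.
At most $\delta N^2/2$ pairs are not joined.

Sort the edges into at most $2Nk$ classes according to the values of $x+y$ and
$\chi(y-x)$.
Consider distinct edges $x<y$ and $x'<y'$ in one class.
The numbers $a=y-x$ and $a'=y'-x'$ are distinct and have the same colour, and
\[
  y-x'=y'-x=\frac{a+a'}{2},\qquad |x-x'|=|y-y'|=\frac{|a-a'|}{2}.
\]
Both of these positive integers belong to $X$.
The four endpoints are therefore distinct and span no further edge, so every
class is an induced matching.

Finally, cut each class into matchings of size
$\ell=\lceil\delta N/(4k)\rceil$, and delete the edges left over.
This removes at most $2Nk(\ell-1)\leq\delta N^2/2$ edges, and the remaining
matchings stay induced.
Their size satisfies $\ell\geq Ne^{-C\Lambda}$.
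\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}(ii)]
Let $\eta=c\eps^3$ with $c$ small.
Apply Theorem~\ref{thm:torsionfree} to $[3N]$ with $\delta=N^{-\eta}/6$.
For large $N$, we obtain a colouring $\chi$ with $k\leq N^\eps/2$ colours such
that the set $X=\{x\in\Z:2x\in\Sigma(\chi)\}$ has at most $N^{1-\eta}$
elements.

Put $t=\lceil2/\eta\rceil$, and choose $z_1,\dots,z_t$ independently and
uniformly in $[N]$.
For a given $w\in[2N]$, the probability that $w+z_j\in X$ for every $j$ is at
most $N^{-\eta t}\leq N^{-2}$.
We may therefore fix $z_1,\dots,z_t$ so that this happens for no $w\in[2N]$.

Identify the edges of $K_{N,N}$ with the pairs $(x,y)\in[N]^2$.
Place $(x,y)$ in the graph $G_j$, where $j$ is least such that
$x+y+z_j\notin X$.
Sort the edges of $G_j$ into at most $2Nk\leq N^{1+\eps}$ classes according to
the values of $x-y$ and $\chi(x+y+z_j)$.
If $(x,y)$ and $(x',y')$ are distinct edges in one class, then $x\neq x'$,
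$y\neq y'$ and $x+y\neq x'+y'$. Moreover
\[
  x+y'+z_j=x'+y+z_j=\frac{(x+y+z_j)+(x'+y'+z_j)}{2}\in X.
\]
Hence neither $(x,y')$ nor $(x',y)$ is an edge of $G_j$, and each class is an
induced matching of~$G_j$.
\end{proof}

\section{Remarks}
\label{sec:remarks}

We close with two questions that our argument leaves open.

The first is the exponent of $\log N$ in $\log\kappa(N)$.
By Theorem~\ref{thm:main}, Lemma~\ref{lem:apfree} and~\cite{raghavan}, it lies
between $\frac16$ and $\frac23$.
Behrend's construction pays a bounded factor for each dyadic range of
distances, and this leads to the exponent $\frac12$.
We pay about $e^{\sqrt d}$ in Proposition~\ref{prop:onescale}, since padding
the balls has a cost linear in $\tau$ while convexity gives a gain quadratic
in~$\tau$.
We do not know whether this loss is necessary.
If it is, then $\kappa(N)$ could be much larger than $N/r_3(N)$, and a proof
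would have to use more than the fact that each colour class is essentially
progression-free.

The second concerns colourings of $[N]$ with $N^\eps$ colours.
The largest colour class alone has at least $N^{1-\eps}-1$ restricted sums,
while Theorem~\ref{thm:torsionfree} gives a colouring with at most
$N^{1-c\eps^3}$ monochromatic sums.
The best possible saving in the exponent is thus polynomial in $\eps$, and it
would be of interest to find the correct power.

\end{document}
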